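\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Qv}{\mathbb{Q}(v)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\lm}{\mathsf{l}}
\newcommand{\rmul}{\mathsf{r}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Quantum twisting functors via \v{C}ech complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the semiregular modules of a quantum group
are bimodules and that the associated twisting functors satisfy the
braid relations. The proof treats all types at once and works over
every commutative $\Z[v,v^{-1}]$-algebra. As an application we recover
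the description of dual Verma modules as twisted Verma modules.
\end{abstract}

\section{Introduction}

To an element $w$ of the Weyl group S.~Arkhipov~\cite{Ark} attached a
semiregular bimodule and a twisting functor $T_w$. O.~Khomenko and
V.~Mazorchuk~\cite{KM} proved braid relations for these functors, and
H.~H.~Andersen~\cite{And} carried the construction over to quantum
groups. The quantum semiregular module $S^w$ is defined only as a left
module. The main theorem of D.~H.~Pedersen's
paper~\cite[Theorem~4.5]{Ped} says that, already over $\Z[v,v^{-1}]$,
it is a bimodule, that any reduced expression of $w$ factors it into
rank one bimodules, and that the twisting functors satisfy the braid
relations. We give a simpler proof of this, see
Theorem~\ref{thm:main}. We also reprove that $T_{w_0}$ sends Verma
modules to dual Verma modules~\cite[Theorems~3.9 and~4.6]{Ped}, see
Theorem~\ref{thm:dual}.

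The idea is that the product of rank one bimodules is the top
cohomology of a \v{C}ech complex of Ore localizations. Two reduced
expressions give two complexes $C$ and $C'$, and both projections
\[
  C\longleftarrow C\otimes C'\longrightarrow C'
\]
are quasi-isomorphisms. This yields at once the isomorphism of
\emph{bimodules} which the braid relations require; in~\cite{Ped}
independence of the reduced expression is inferred from separate
descriptions of the left and the right module. The explicit maps
of~\cite[Section~3]{Ped} are replaced by a pairing, which is
automatically compatible with the actions. The seven-case analysis of
commutators of root vectors is replaced by a weight argument, and all
formulas for commuting past inverse powers are replaced by the single
identity~\eqref{eq:binomial}. About quantum groups we quote only the
textbook facts (F1)--(F3) below, and nothing from~\cite{Ped}.

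Several ingredients are known. Building $S^w$ one root at a time is
Arkhipov's idea, and he also realized the classical bimodule as local
cohomology on the algebraic group~\cite[Section~2]{Ark}. The comparison
of $C$ with $C'$ is modelled on the fact that, over a commutative
ring, the \v{C}ech complex computing local cohomology is independent of
the generators of the ideal, see~\cite{Lip}. \v{C}ech complexes of Ore
localizations appear in~\cite{VW}. We have not seen this comparison
applied to twisting functors. Lemmas~\ref{lem:segments}
and~\ref{lem:swap} are weak forms of results in~\cite{LS,DP}, and we
prove them by the standard convexity argument, for which
see~\cite[Section~3]{Tin}. The use of coinduction in
Theorem~\ref{thm:dual} is as in the classical case~\cite{Soe}.

\subsection{Notation}

Let $\mathfrak g$ be a semisimple Lie algebra with simple roots
$\Pi=\{\alpha_i\}$, root lattice $Q$ and Weyl group $W$. Let $w_0$ be
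the longest element, $n_0=l(w_0)$, and let $\rho$ be half the sum of
the positive roots. The quantum group $U_v$ over $\Qv$, with generators
$E_\alpha,F_\alpha,K_\alpha^{\pm1}$ ($\alpha\in\Pi$), is that
of~\cite{Jan}. It is graded by $Q$. Put $A=\Z[v,v^{-1}]$. Lusztig's
form $U_A$ is the $A$-subalgebra generated by the
$E_\alpha^{(n)},F_\alpha^{(n)},K_\alpha^{\pm1}$. We write
$U_A^{-},U_A^{0},U_A^{\geq0}$, etc.\ for its intersections with
$U_v^{-},U_v^{0},U_v^{\geq0}$, etc. Let $\tau$ be the
anti-automorphism which fixes $E_\alpha,F_\alpha$ and inverts
$K_\alpha$. It preserves $U_A$. As in~\cite{Ped}, the braid operators
of~\cite[Chapter~8]{Jan} are denoted by $R_w$.

Given a reduced expression $w_0=s_{i_1}\cdots s_{i_{n_0}}$, put
\[
  y_j=s_{i_1}\cdots s_{i_j},\qquad
  \beta_j=y_{j-1}(\alpha_{i_j}),\qquad
  F_j=R_{y_{j-1}}(F_{\alpha_{i_j}}).
\]
The $\beta_j$ are the positive roots, and $y_j^{-1}\beta_k<0$ exactly
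when $k\leq j$. We call the $F_j$ \emph{root vectors}. Quantum numbers
and divided powers attached to $F_j$ are formed with the parameter
$v^{(\beta_j|\beta_j)/2}$. For $\bm=(m_a,\dots,m_b)$ we call
$F^{(\bm)}=F_a^{(m_a)}\cdots F_b^{(m_b)}$ an \emph{increasing}
monomial, and the product in the opposite order a \emph{decreasing}
monomial.

The following facts hold in all types. See~\cite[Chapters~4
and~8]{Jan} and, for the statements over $A$, \cite[Theorem~6.7]{Lus90}
and~\cite[41.1]{Lus93}.

\begin{itemize}
\item[(F1)] Multiplication gives bijections
  $U_A^-\otimes_AU_A^{\geq0}\to U_A\leftarrow
  U_A^{\geq0}\otimes_AU_A^-$, and both factors are free over $A$.
\item[(F2)] $R_w$ is an automorphism of $U_v$ and of $U_A$. It takes
  degree $\mu$ to degree $w\mu$, and $R_wK_\mu=K_{w\mu}$. We have
  $R_{ww'}=R_wR_{w'}$ when the lengths add. For $s=s_\alpha$ we have
  $R_s^{-1}=\tau R_s\tau$ and $R_sF_\alpha=-K_\alpha^{-1}E_\alpha$. If
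  $w\alpha>0$, then $R_wE_\alpha\in U_v^+$ and $R_wF_\alpha\in U_v^-$.
  If $w\alpha\in\Pi$, then $R_wE_\alpha=E_{w\alpha}$.
\item[(F3)] The increasing monomials in $F_1,\dots,F_{n_0}$ form an
  $A$-basis of $U_A^-$, and so do the decreasing ones.
\end{itemize}

Let $N[a,b]$ be the span over $\Qv$, and $N_A[a,b]$ the span over $A$,
of the increasing monomials in $F_a,\dots,F_b$. For $b=a-1$ these are
the scalars. A reduced expression of $w\in W$ is always written
$w=s_{i_r}\cdots s_{i_1}$. We extend $s_{i_1}\cdots s_{i_r}$ to a
reduced expression of $w_0$, so that $w=y_r^{-1}$, and put
\[
  U_v^-(w)=N[1,r],\qquad U_A^-(w)=N_A[1,r].
\]
By Lemma~\ref{lem:segments} these are algebras which depend only on
$w$. The graded dual $N^*$ of a graded algebra $N$ is a bimodule via
$(xfx')(n)=f(x'nx)$. The \emph{semiregular modules} are the left
modules
\[
  S_v^w=U_v\otimes_{U_v^-(w)}U_v^-(w)^*,\qquad
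  S_A^w=U_A\otimes_{U_A^-(w)}U_A^-(w)^* .
\]

\section{Root vectors and their inverses}

\begin{lemma}\label{lem:segments}
We have
\[
  N[a,b]=U_v^-\cap R_{y_{a-1}}(U_v^-)\cap R_{y_b}(U_v^{\geq0}),
  \qquad N_A[a,b]=N[a,b]\cap U_A .
\]
In particular these are algebras. The decreasing monomials in
$F_a,\dots,F_b$ also form a basis of each of them.
\end{lemma}

\begin{proof}
Fix $j$ and put $R=R_{y_j}$. By (F2), $R^{-1}F_k\in U_v^-$ for $k>j$,
while for $k\leq j$
\[
  R^{-1}F_k=\tau R_{s_{i_j}\cdots s_{i_{k+1}}}
  \bigl(-K_{\alpha_{i_k}}^{-1}E_{\alpha_{i_k}}\bigr)\in U_v^{\geq0}.
\]
Write $x\in U_v^-$ as $\sum_z z\,x_z$, where $z$ runs through the
increasing monomials in $F_1,\dots,F_j$ and $x_z\in N[j+1,n_0]$. The
$z$ are linearly independent, and
$U_v=R(U_v^{\geq0})\otimes R(U_v^-)$ by (F1). Hence $x\in R(U_v^-)$ if
and only if $x_z=0$ for all $z\neq1$, and $x\in R(U_v^{\geq0})$ if and
only if all $x_z$ are scalars. The cases $j=a-1$ and $j=b$ give the
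first formula. The same argument with the factors reversed shows that
the decreasing monomials span the same intersection. The claims over
$A$ now follow from (F3).
\end{proof}

By (F1), (F3) and the lemma,
\begin{equation}\label{eq:free}
  U_A\text{ is free as a left and as a right }U_A^-(w)\text{-module},
\end{equation}
and likewise over $\Qv$. Taking $w=s_\alpha$ we see that $F_\alpha$ is
not a zero divisor. Hence no root vector is.

\begin{lemma}\label{lem:swap}
For $i<j$ there is a unit $\varepsilon\in A^\times$ with
$F_jF_i\in\varepsilon F_iF_j+N[i+1,j-1]$.
\end{lemma}

\begin{proof}
Expand $F_jF_i\in N_A[i,j]$ in increasing monomials $F^{(\bm)}$. Each
of them has $\sum m_k\beta_k=\beta_i+\beta_j$. If $m_i>0=m_j$, then
$\beta_j$ is a nonnegative combination of $\beta_i,\dots,\beta_{j-1}$,
and applying $y_{j-1}^{-1}$ gives a contradiction. Applying $y_i^{-1}$
excludes $m_j>0=m_i$ in the same way. If $m_i$ and $m_j$ are both
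positive, the monomial is $F_iF_j$. So $F_jF_i\equiv\varepsilon F_iF_j$
modulo $N[i+1,j-1]$ for some $\varepsilon\in A$. Decreasing monomials
likewise give $F_iF_j\equiv\varepsilon'F_jF_i$ with
$\varepsilon'\in A$. As $F_iF_j\not\equiv0$, we get
$\varepsilon\varepsilon'=1$.
\end{proof}

For the rest of this section $F$ is a root vector and $q$ is its
parameter. Let $\lm$ and $\rmul$ be left and right multiplication by
$F$, and put
\[
  P_{c,k}=\prod_{j=0}^{k-1}(\rmul-q^{c+2j}\,\lm)
  \qquad(c\in\Z,\ k\geq0).
\]
We call $x\in U_v$ \emph{tame} if $P_{c,k}(x)=0$ for some $c$ and $k$.

\begin{lemma}\label{lem:ore}
The algebra $U_A$ is spanned over $A$ by tame elements. The powers of
$F$ form a left and right Ore set in every subalgebra $H\subset U_v$
containing $F$.
\end{lemma}

\begin{proof}
After applying a braid operator we may assume $F=F_\alpha$ with
$\alpha\in\Pi$. The generators of $U_v$ are tame. Indeed $F_\alpha$,
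all $K_\gamma^{\pm1}$, and the $E_\gamma$ with $\gamma\neq\alpha$
commute with $F$ up to a power of $q$. For $\gamma\neq\alpha$ the Serre
relation reads $P_{c,1-c}(F_\gamma)=0$ with
$c=\langle\gamma,\alpha^\vee\rangle$. Finally $(\rmul-\lm)E_\alpha$ is
a combination of $K_\alpha$ and $K_\alpha^{-1}$, so
$P_{-2,3}(E_\alpha)=0$.

Suppose $x\in H$ is killed by a product $P$ of $d$ operators of the
form $\rmul-q^c\,\lm$. In the polynomial ring $\Qv[\lm,\rmul]$ we have
$\rmul^{dm}\in(P,\lm^m)$ and $\lm^{dm}\in(P,\rmul^m)$. Hence
\begin{equation}\label{eq:ore}
  \text{for every $m$ there is an $n$ with }
  xF^{n}\in F^mH\text{ and }F^{n}x\in HF^m .
\end{equation}
The elements satisfying~\eqref{eq:ore} form a subalgebra of $H$. So the
Ore condition holds for $H=U_v$.

On the localization of $U_v$, the operator $\lm^{-1}\rmul$ is the
algebra automorphism $x\mapsto F^{-1}xF$. An element of $U_v$ is tame
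exactly when it is a sum of eigenvectors of this automorphism with all
eigenvalues in one set $q^{c+2\Z}$. Therefore products of tame elements
are tame, which proves the first claim. It follows that every
$x\in U_v$ is killed by some $P$ as above, so~\eqref{eq:ore} holds for
every $H$.
\end{proof}

\begin{defn}
Write $H_{(F)}$ for the localization of $H$ at the powers of $F$. Put
$S_v(F)=U_{v(F)}/U_v$, and for $m\geq0$ put
\[
  F^{[m]}=[m]!\,F^{-m-1}.
\]
We use the same symbol for the class of this element in $H_{(F)}/H$.
Let $S_A(F)\subset S_v(F)$ be the $U_A$-sub-bimodule generated by the
$F^{[m]}$.
\end{defn}

Let $\Gamma=\bigoplus_mAF^{(m)}$ and
$\Gamma^\vee=\bigoplus_mAF^{[m]}\subset S_v(F)$. Then $\Gamma^\vee$ is
a $\Gamma$-bimodule, because modulo $H$
\begin{equation}\label{eq:gamma}
  F^{(n)}F^{[m]}=F^{[m]}F^{(n)}=
  \begin{cases}
    \qb{m}{n}F^{[m-n]}&\text{if }n\leq m,\\
    0&\text{if }n>m.
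  \end{cases}
\end{equation}

\begin{lemma}\label{lem:rankone}
We have $S_A(F)=U_A\Gamma^\vee=\Gamma^\vee U_A$, and multiplication
$\Gamma^\vee\otimes_\Gamma U_A\to S_A(F)$ is bijective.
\end{lemma}

\begin{proof}
Again we may assume $F=F_\alpha$. Let $x\in U_A$ be tame, and choose
$c$ so that $P_{c,k}(x)=0$ for large $k$. We claim that
\begin{equation}\label{eq:binomial}
  xF^m=\sum_{k\geq0}q^{(m-k)(c+k)}\qb{m}{k}F^{m-k}P_{c,k}(x)
  \qquad\text{for all }m\in\Z .
\end{equation}
Call the right hand side $z_m$. Then $z_0=x$. Moreover $z_mF=z_{m+1}$
for all $m\in\Z$, by the two identities
\[
  P_{c,k}(x)F=P_{c,k+1}(x)+q^{c+2k}FP_{c,k}(x),\qquad
  \qb{m+1}{k}=q^k\qb{m}{k}+q^{k-m-1}\qb{m}{k-1}.
\]
Since $F$ is invertible, \eqref{eq:binomial} follows.

Put $x_k=P_{c,k}(x)/[k]!$ and let $m\geq0$. Using
$\qb{-m-1}{k}=(-1)^k\qb{m+k}{k}$, we get from~\eqref{eq:binomial}
\begin{align*}
  xF^{(m)}&=\sum_{k=0}^m q^{(m-k)(c+k)}F^{(m-k)}x_k,\\
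  xF^{[m]}&=\sum_{k\geq0}(-1)^kq^{-(m+k+1)(c+k)}F^{[m+k]}x_k .
\end{align*}
The first line shows by induction on $m$ that $x_m\in U_A$. The second
then shows that $xF^{[m]}\in\Gamma^\vee U_A$. By Lemma~\ref{lem:ore} we
conclude $U_A\Gamma^\vee\subset\Gamma^\vee U_A$, and $\tau$ gives the
opposite inclusion.

By~\eqref{eq:free}, $U_A$ has a basis $\{u\}$ as a left
$\Gamma$-module. The $F^mu$ with $m\in\Z$ form a basis of $U_{v(F)}$.
So the $F^{[m]}u$ are linearly independent in $S_v(F)$, which gives the
last claim.
\end{proof}

Formula~\eqref{eq:binomial} is a variant of~\cite[Proposition~2.13 and
Lemma~2.17]{Ped}. There $c$ is dictated by the degree of $x$. Leaving
$c$ free is what lets one formula cover all of $U_A$.

\section{The semiregular bimodule}

Let $H\subset U_v$ be a graded subalgebra. For root vectors
$G,G_1,\dots,G_p\in H$, possibly from different reduced expressions,
define complexes of graded $H$-bimodules
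\[
  C_H(G)=\bigl(H\to H_{(G)}\bigr),\qquad
  C_H(G_1,\dots,G_p)=C_H(G_1)\otimes_H\cdots\otimes_HC_H(G_p),
\]
where $C_H(G)$ sits in degrees $0$ and $1$. For $p=0$ the complex is
$H$. By right exactness, the top cohomology is the tensor product of
the $H_{(G_j)}/H$.

If $H\subset H'$, then
$H'\otimes_HH_{(G)}=H'_{(G)}=H_{(G)}\otimes_HH'$, because $H_{(G)}$ is
the increasing union of the free modules $HG^{-n}$, and also of the
$G^{-n}H$. Applying this one factor at a time, we find that the natural
map $C_H\to C_{H'}$ induces isomorphisms
\begin{equation}\label{eq:base}
  H'\otimes_HC_H(G_1,\dots,G_p)\cong C_{H'}(G_1,\dots,G_p)
  \cong C_H(G_1,\dots,G_p)\otimes_HH'.
\end{equation}

\begin{prop}\label{prop:dual}
Let $N=N[a,b]$. The complex $C=C_N(F_b,\dots,F_a)$ has cohomology only
in its top degree. This cohomology $X$ has the basis
\[
  \xi_\bm=F_b^{[m_b]}\otimes\cdots\otimes F_a^{[m_a]}\qquad(m_j\geq0).
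\]
Let $t\colon X\to\Qv$ be the coefficient of $\xi_{\mathbf0}$. Then
$t(F^{(\bn)}\xi_\bm)$ and $t(\xi_\bm F^{(\bn)})$ are zero for
$\bm\neq\bn$, and are units of $A$ for $\bm=\bn$.
\end{prop}

\begin{proof}
We use induction on the length of the interval, the empty interval
being trivial. Put $F=F_b$, and let $N',C',X',t'$ belong to $[a,b-1]$.
The basis of decreasing monomials gives
\[
  N=\bigoplus_{m\geq0}F^mN',\qquad N_{(F)}=\bigoplus_{m\in\Z}F^mN'.
\]
So, as a complex of right $N'$-modules, $C_N(F)$ is the sum of a
contractible complex and the free module
$\bigoplus_{m\geq0}F^{[m]}N'$ in degree $1$. By~\eqref{eq:base} we have
$C=C_N(F)\otimes_{N'}C'$. Hence $C$ has only top cohomology, and
\[
  X=(N_{(F)}/N)\otimes_{N'}X'=\bigoplus_{m\geq0}F^{[m]}\otimes X' .
\]
This proves the first two claims. It also gives
$t(F^{[m]}\otimes\xi')=\delta_{m,0}\,t'(\xi')$ for $\xi'\in X'$.

Let $x$ be an increasing monomial in $N'$. Moving $F$ past its factors
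with Lemma~\ref{lem:swap}, we get $xF\in\varepsilon_xFx+N'$ with
$\varepsilon_x\in A^\times$. Let $\sigma$ be the linear bijection of
$N'$ given on monomials by $x\mapsto\varepsilon_xx$. By the leading
term of an element of $\bigoplus_mF^mN'$ we mean its nonzero component
with the largest $m$. If an element has leading term $F^dz$, then its
product with $F$ on the right has leading term $F^{d+1}\sigma(z)$.
Applying this $m+1$ times to $xF^{-m-1}$, we obtain
\begin{equation}\label{eq:lead}
  xF^{[m]}\in\varepsilon_x^{-m-1}F^{[m]}x+\sum_{k>m}F^{[k]}N'.
\end{equation}
Now~\eqref{eq:gamma} and~\eqref{eq:lead} give
\[
  t\bigl(xF^{(n)}\cdot(F^{[m]}\otimes\xi')\bigr)
  =\delta_{m,n}\,\varepsilon_x^{-1}\,t'(x\xi'),
\]
and the claim about $t(F^{(\bn)}\xi_\bm)$ follows by induction.

For $t(\xi_\bm F^{(\bn)})$ exchange left and right. One takes $F=F_a$
and $N'=N[a+1,b]$, so that $N_{(F)}=\bigoplus_mN'F^m$ and
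$F^{(\bn)}=F^{(n)}x$, and Lemma~\ref{lem:swap} gives
$Fx\in A^\times xF+N'$. The rest is unchanged.
\end{proof}

Now fix $w=s_{i_r}\cdots s_{i_1}$. Put $N=U_v^-(w)$ and
$N_A=U_A^-(w)$. Let $X$ be the bimodule of
Proposition~\ref{prop:dual} for the interval $[1,r]$, and let
$X_A=\bigoplus_\bm A\xi_\bm$. The maps
\begin{equation}\label{eq:pairing}
  \xi\mapsto\bigl(n\mapsto t(n\xi)\bigr),\qquad
  \xi\mapsto\bigl(n\mapsto t(\xi n)\bigr)
\end{equation}
are visibly left, respectively right, $N$-linear. By the proposition
both are isomorphisms $X\to N^*$, and both take $X_A$ onto $N_A^*$. In
particular $X_A$ is an $N_A$-bimodule. Taking top cohomology
in~\eqref{eq:base} gives
\begin{equation}\label{eq:generic}
  U_v\otimes_NX\cong
  S_v(F_r)\otimes_{U_v}\cdots\otimes_{U_v}S_v(F_1)
  \cong X\otimes_NU_v .
\end{equation}
The first map in~\eqref{eq:pairing} identifies the left hand side with
$S_v^w$. This makes $S_v^w$ a $U_v$-bimodule.

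\begin{prop}\label{prop:indep}
The right action of $U_v$ on $S_v^w$ is the same for all reduced
expressions of $w$.
\end{prop}

\begin{proof}
Take a second reduced expression, and mark its data with a prime. For
$H=N$ and $H=U_v$ put $C_H=C_H(F_r,\dots,F_1)$ and
$C_H'=C_H(F'_r,\dots,F'_1)$. The projections $C_H(G)\to H$ onto degree
$0$ give maps of complexes of $H$-bimodules
\begin{equation}\label{eq:roof}
  C_H\longleftarrow C_H\otimes_HC'_H\longrightarrow C'_H .
\end{equation}
We claim that both are quasi-isomorphisms.

First let $H=N$. Let $G\in N$ be a root vector, and let $Z$ be a
complex of left $N$-modules such that $G$ acts locally nilpotently on
its cohomology. Since $N_{(G)}$ is flat, $N_{(G)}\otimes_NZ$ is
acyclic. Up to a shift this is the kernel of the surjection
$C_N(G)\otimes_NZ\to Z$, which is therefore a quasi-isomorphism. Now
the cohomology of $C_N'$ is $X'\cong N^*$, and on the graded dual $N^*$
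every root vector in $N$ acts locally nilpotently. So we can tensor
$C'_N$ successively with $C_N(F_1),\dots,C_N(F_r)$ without changing its
cohomology. This proves the claim for the right hand arrow. For the
left hand arrow use right modules in the same way.

By~\eqref{eq:base}, the diagram for $H=U_v$ arises from the one for
$H=N$ by applying $U_v\otimes_N-$. This functor is exact
by~\eqref{eq:free}, so the claim holds for $H=U_v$ too.

Taking cohomology in degree $r$, we obtain an isomorphism of
$U_v$-bimodules
\[
  1\otimes\varphi\colon U_v\otimes_NX\to U_v\otimes_NX',
\]
where $\varphi\colon X\to X'$ is an isomorphism of $Q$-graded
$N$-modules. The vector $\xi_\bm$ has degree $\sum(m_j+1)\beta_j$. So
$t$ and $t'$ are the projections onto the one-dimensional components of
degree $\beta_1+\dots+\beta_r=\beta'_1+\dots+\beta'_r$. Hence
$t'\circ\varphi=ct$ with $c\in\Qv^\times$. Under the
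identifications $X\cong N^*\cong X'$ of left modules, $\varphi$ is then
multiplication by $c$. Thus a nonzero scalar intertwines the two right
actions on $S_v^w$, and they are equal.
\end{proof}

\section{Twisting functors over the $A$-form}

Let $\Bbbk$ be a commutative $A$-algebra. A subscript $\Bbbk$ denotes
extension of scalars from $A$. For a $U_\Bbbk$-module $M$, let ${}^wM$
be $M$ with the action $u\cdot m=R_{w^{-1}}(u)m$. Using the bimodule
structure supplied by the next theorem, the \emph{twisting functor} is
\[
  T_wM={}^w\bigl(S_\Bbbk^w\otimes_{U_\Bbbk}M\bigr).
\]

\begin{thm}\label{thm:main}
Let $w\in W$. The left module $S_A^w$ has a $U_A$-bimodule structure
with the following properties.
\begin{enumerate}
\item For every reduced expression $w=s_{i_r}\cdots s_{i_1}$ there is
  an isomorphism of bimodules
  \[
    S_A^w\cong S_A(F_r)\otimes_{U_A}\cdots\otimes_{U_A}S_A(F_1).
  \]
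\item As a right module,
  $S_A^w\cong U_A^-(w)^*\otimes_{U_A^-(w)}U_A$.
\item Over every $\Bbbk$ we have $T_{sw}\cong T_s\circ T_w$ whenever
  $s$ is a simple reflection with $l(sw)>l(w)$. Hence
  $T_w\cong T_{s_{i_r}}\circ\cdots\circ T_{s_{i_1}}$ for every reduced
  expression, and the $T_s$ satisfy the braid relations.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L$ be the tensor product in 1. Then $L\otimes_A\Qv$ is the
bimodule~\eqref{eq:generic}. Lemma~\ref{lem:rankone} lets us move all
factors from $U_A$ to the far left or to the far right. So the image of
$L$ in~\eqref{eq:generic} is
\[
  U_AX_A=X_AU_A .
\]
By~\eqref{eq:free} the $A$-modules $U_A\otimes_{N_A}X_A$ and
$X_A\otimes_{N_A}U_A$ are free, so they embed in~\eqref{eq:generic}
with these images. In view of~\eqref{eq:pairing}, this means that
$S_A^w=U_AX_A$ is a $U_A$-sub-bimodule of $S_v^w$ and satisfies 2. By
Proposition~\ref{prop:indep} its right action does not depend on the
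reduced expression.

For 1 it remains to show that $L$ has no $A$-torsion. We use induction
on $r$, the case $r=0$ being clear. Put
\[
  w'=s_{i_{r-1}}\cdots s_{i_1},\qquad
  B^-=R_{y_{r-1}}(U_A^-),\qquad B^+=R_{y_{r-1}}(U_A^{\geq0}),
\]
and let $\Gamma,\Gamma^\vee$ belong to $F=F_r$. We have
$U_A=B^-\otimes_AB^+$ by (F1), and $U_A^-(w')\subset B^+$ by
Lemma~\ref{lem:segments}. Moreover $B^-$ is a free left
$\Gamma$-module, by (F3) for a reduced expression beginning with
$s_{i_r}$. Put $Z=B^+\otimes_{U_A^-(w')}U_A^-(w')^*$. Then
$S_A^{w'}=B^-\otimes_AZ$, and the induction hypothesis and
Lemma~\ref{lem:rankone} give
\[
  L\cong\Gamma^\vee\otimes_\Gamma S_A^{w'}
  =(\Gamma^\vee\otimes_\Gamma B^-)\otimes_AZ .
\]
So both $S_A^{w'}$ and $L$ are, as $A$-modules, nonempty direct sums of
copies of $Z$. The first is torsion free, hence so is the second.

For 3 let $s=s_\alpha$, $R=R_{w^{-1}}$ and $G=R(F_\alpha)$. By 1 we
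have $S_A^s\cong S_A(F_\alpha)$ and
$S_A^{sw}\cong S_A(G)\otimes_{U_A}S_A^w$. The automorphism $R$ extends
to the localizations and induces a bijection
$S_A(F_\alpha)\to S_A(G)$ with $R(u\eta u')=R(u)R(\eta)R(u')$. Thus,
for any $U_\Bbbk$-module $Y$, the rule
$\eta\otimes y\mapsto R(\eta)\otimes y$ is a natural isomorphism
\[
  S_\Bbbk(F_\alpha)\otimes_{U_\Bbbk}{}^wY\to
  {}^w\bigl(S_\Bbbk(G)\otimes_{U_\Bbbk}Y\bigr).
\]
Take $Y=S_\Bbbk^w\otimes_{U_\Bbbk}M$ and twist by $s$. Since
$R_{w^{-1}}R_s=R_{(sw)^{-1}}$, we get $T_sT_wM\cong T_{sw}M$.
\end{proof}

We turn to Verma modules. A \emph{weight} is a $\Bbbk$-algebra
homomorphism $\lambda\colon U_\Bbbk^0\to\Bbbk$. We extend it to
$U_\Bbbk^{\geq0}$ by zero in nonzero degrees and put
$M(\lambda)=U_\Bbbk\otimes_{U_\Bbbk^{\geq0}}\Bbbk_\lambda$. For $\mu$
in the weight lattice, $v^\mu\lambda$ is the composite of $\lambda$
with the automorphism $K_\alpha\mapsto v^{(\mu|\alpha)}K_\alpha$ of
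$U^0_A$. Put $w\lambda=\lambda\circ R_{w^{-1}}$ and
$w.\lambda=v^{-\rho}w(v^\rho\lambda)$. Note that
$w_0.\lambda=w_0(v^{2\rho}\lambda)$.

Let $\iota=S\circ\omega$, where $S$ is the antipode and $\omega$ the
involution of~\cite[Chapter~4]{Jan}. This anti-automorphism of $U_A$
fixes $U_A^0$ pointwise, negates degrees, and interchanges
$U_A^{\geq0}$ and $U_A^{\leq0}$. The dual Verma module $DM(\lambda)$ is
the $Q$-graded dual of $M(\lambda)$, with the action
$(uf)(m)=f(\iota(u)m)$.

\begin{thm}\label{thm:dual}
For every $\Bbbk$ and every weight $\lambda$ we have
$T_{w_0}M(\lambda)\cong DM(w_0.\lambda)$.
\end{thm}

\begin{proof}
Take $w=w_0$, so that $N_\Bbbk=U_\Bbbk^-$, and put
$Y=S_\Bbbk^{w_0}\otimes_{U_\Bbbk}M(\lambda)$. We have
$S_A^{w_0}=X_A\otimes_{N_A}U_A$, and $M(\lambda)$ is free of rank one
over $N_\Bbbk$. Hence $Y=X_\Bbbk$ as a left $N_\Bbbk$-module. The
$U_\Bbbk$-module $Y$ is $Q$-graded, and $\xi_\bm$ has degree
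$2\rho+\sum m_j\beta_j$. So $\xi_{\mathbf 0}$ spans the lowest
component, on which $U_\Bbbk^0$ acts by $\chi=v^{2\rho}\lambda$.
Consequently
\[
  t(by)=\chi(b)\,t(y)\qquad(b\in U_\Bbbk^{\geq0},\ y\in Y).
\]
Therefore $(1\otimes u,y)\mapsto t(uy)$ is a well defined pairing of
$M'=\Bbbk_\chi\otimes_{U_\Bbbk^{\geq0}}U_\Bbbk$ with $Y$. Since
$M'\cong N_\Bbbk$, it identifies $Y$ with the graded dual of $M'$,
by~\eqref{eq:pairing}.

By (F2) we have $R_{w_0}F_\alpha=-K_\gamma^{-1}E_\gamma$ with
$\gamma=-w_0\alpha$, so $R_{w_0}(U_A^{\leq0})=U_A^{\geq0}$. The
anti-automorphism $\theta=R_{w_0}\circ\iota^{-1}$ thus maps
$U_\Bbbk^{\geq0}$ onto itself, and $\chi\circ\theta=w_0.\lambda$. Hence
$u\otimes1\mapsto1\otimes\theta(u)$ is a bijection
$M(w_0.\lambda)\to M'$ which permutes the homogeneous components. We
obtain a bijection
\[
  Y\to DM(w_0.\lambda),\qquad y\mapsto f_y,\qquad
  f_y(u\otimes1)=t(\theta(u)y).
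\]
For $x\in U_\Bbbk$ we have $\theta(\iota(x)u)=\theta(u)R_{w_0}(x)$, and
so $xf_y=f_{R_{w_0}(x)y}$. The bijection is therefore an isomorphism
from ${}^{w_0}Y=T_{w_0}M(\lambda)$.
\end{proof}

\begin{thebibliography}{Lus93}

\bibitem[And]{And} H.~H. Andersen, \emph{Twisted Verma modules and
  their quantized analogues}, Contemp. Math. \textbf{325} (2003),
  1--10.

\bibitem[Ark]{Ark} S.~Arkhipov, \emph{Algebraic construction of
  contragradient quasi-Verma modules in positive characteristic}, Adv.
  Stud. Pure Math. \textbf{40} (2004), 27--68; arXiv:math/0105042.

\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{Quantum groups},
  Lecture Notes in Math. \textbf{1565}, Springer, 1993, 31--140.

\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Lectures on quantum groups},
  Grad. Stud. Math. \textbf{6}, Amer. Math. Soc., 1996.

\bibitem[KM]{KM} O.~Khomenko and V.~Mazorchuk, \emph{On Arkhipov's and
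  Enright's functors}, Math. Z. \textbf{249} (2005), 357--386.

\bibitem[LS]{LS} S.~Levendorskii and Y.~Soibelman, \emph{Algebras of
  functions on compact quantum groups, Schubert cells and quantum
  tori}, Comm. Math. Phys. \textbf{139} (1991), 141--170.

\bibitem[Lip]{Lip} J.~Lipman, \emph{Lectures on local cohomology and
  duality}, in: Local cohomology and its applications, Dekker, 2002,
  39--89.

\bibitem[Lus90]{Lus90} G.~Lusztig, \emph{Quantum groups at roots of 1},
  Geom. Dedicata \textbf{35} (1990), 89--113.

\bibitem[Lus93]{Lus93} G.~Lusztig, \emph{Introduction to quantum
  groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem[Ped]{Ped} D.~H. Pedersen, \emph{Twisting functors for quantum
  group modules}, arXiv:1504.07039.

\bibitem[Soe]{Soe} W.~Soergel, \emph{Character formulas for tilting
  modules over Kac--Moody algebras}, Represent. Theory \textbf{2}
  (1998), 432--448.

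\bibitem[Tin]{Tin} P.~Tingley, \emph{Elementary construction of
  Lusztig's canonical basis}, arXiv:1602.04895.

\bibitem[VW]{VW} F.~Van Oystaeyen and L.~Willaert, \emph{Cohomology of
  schematic algebras}, J. Algebra \textbf{185} (1996), 74--84.

\end{thebibliography}

\end{document}
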